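\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{assume}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ybr}{Y_{\mathrm{br}}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Holomorphic differentials of Klein four covers of arbitrary curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Klein four group, and let $X\to Y$ be a totally ramified $G$-cover of smooth projective curves over an algebraically closed field $k$ of characteristic two. Bleher and Camacho decomposed the $kG$-module $\HH^0(X,\Omega_{X/k})$ into indecomposables when $Y=\mathbb{P}^1_k$ and, by a different argument, for arbitrary $Y$ under a restriction on the branch points. We give one short proof of both results, which needs neither restriction. In particular, the free module is the only new indecomposable summand that appears when $Y$ has positive genus.
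\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $X$ be a smooth projective irreducible curve over an algebraically closed field $k$. A finite group $G$ of automorphisms of $X$ acts on the space $\HH^0(X,\Omega_{X/k})$ of holomorphic differentials, and Hecke \cite{Hecke} asked how this representation decomposes. When $\#G$ is invertible in $k$, the answer goes back to Chevalley and Weil \cite{CW}. In the modular case there are answers for particular groups and particular kinds of ramification; see, for instance, \cite{VM,RVM,Kock,BCK}.

From now on, $k$ has characteristic two and $G\cong\mathbb{Z}/2\times\mathbb{Z}/2$. We suppose that $\pi:X\to Y=X/G$ is \emph{totally ramified}: the set $\Ybr$ of branch points is not empty, and the inertia group above each of them is $G$. Two lines of earlier work bear directly on this case.

Bleher and Camacho \cite{BC} found the decomposition in two situations. For arbitrary $Y$, they compare a family of filtrations of $\HH^0(X,\Omega_{X/k})$ with the classification of all indecomposable $kG$-modules. This gives the answer under an extra condition at each branch point \cite[Theorems 1.1 and 2.17]{BC}. For $Y=\mathbb{P}^1_k$, they remove that condition by building a basis of holomorphic differentials from truncated Laurent series \cite[Theorems 1.2 and 3.7]{BC}; this result is also the starting point of \cite{BBG}. They ask whether further indecomposable modules occur over other base curves.

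Garnek \cite{G1,G2} predicted that, for covers whose group has order a power of the characteristic, $\HH^0(X,\Omega_{X/k})$ is a sum of a global part and of local parts. He proved this when the inertia groups are normal and $k(X)$ contains a function with non-zero trace and suitably bounded poles. His local parts are the holomorphic differentials of Harbater--Katz--Gabber covers of $\mathbb{P}^1_k$, which then have to be computed separately.

Our goal is to obtain both theorems of Bleher and Camacho from one formula with a short proof. To state it, fix $y\in\Ybr$ and describe the cover by equations $u^2+u=p$ and $v^2+v=q$ such that $p$, $q$ and $p+q$ have poles of odd order at $y$. Let $m_y$ and $M_y$ be the least and the greatest of these orders, and put
$$n_y:=\frac{M_y-m_y}{2}+\left\lfloor\frac{m_y+1}{4}\right\rfloor.$$
Let $\lambda_y\in k\cup\{\infty\}$ be the value at $y$ of the function $\sqrt{dq/dp}\in k(Y)$. Let $e_y$ be the minimum of $n_y$ and the multiplicity with which this value is taken at $y$, the multiplicity being infinite for a constant function. See Notation \ref{not:invariants} for details, and Notation \ref{not:modules} for the indecomposable modules $M_{3,1}$ and $N_{2\ell,\lambda}$.

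\begin{theorem}
\label{thm:main}
For every totally ramified Klein four cover $\pi:X\to Y$, there is an isomorphism of $kG$-modules
$$\HH^0(X,\Omega_{X/k})\;\cong\; kG^{\oplus g(Y)}\;\oplus\; M_{3,1}^{\oplus \mu}\;\oplus\; k^{\oplus\nu}\;\oplus\;\bigoplus_{y\in\Ybr}N_y,$$
where
$$\mu=-1+\sum_{y\in\Ybr}\left\lceil\frac{m_y}{4}\right\rceil,\qquad
\nu=\sum_{y\in\Ybr}\left\lfloor\frac{m_y+1}{4}\right\rfloor,\qquad
N_y=\bigoplus_{0\le i<e_y}N_{2\lceil (n_y-i)/e_y\rceil,\,\lambda_y}.$$
\end{theorem}

\begin{theorem}
\label{thm:list}
Fix $Y$ and let $\pi$ vary. The indecomposable modules that occur as direct summands of $\HH^0(X,\Omega_{X/k})$ are exactly $k$, $M_{3,1}$, all $N_{2\ell,\lambda}$ with $\ell\ge1$ and $\lambda\in k\cup\{\infty\}$, and, if $g(Y)>0$, the module $kG$.
\end{theorem}

The case $Y=\mathbb{P}^1_k$ of Theorem \ref{thm:main} is \cite[Theorem 3.7]{BC}, and the case in which $e_y=n_y$ for all $y$ is \cite[Theorem 2.17]{BC}. Theorem \ref{thm:list} answers the question mentioned above. The summary statements \cite[Theorems 1.1 and 1.2]{BC} say that the lower ramification groups determine the module. This has to be read in the sense of the two precise theorems, whose formulas also involve $\lambda_y$ and a variant of $e_y$. The groups alone do not suffice (see Remark \ref{rem:groups}).

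The main idea is to study the single map $\partial=(\sigma-1,\tau-1)$ on differentials of trace zero, where $\sigma$ and $\tau$ generate $G$. Its image contains every pair of differentials on $Y$ with poles bounded by a certain divisor $A>0$. These pairs split off as copies of $M_{3,1}$. What remains consists of principal parts at the branch points, and there the image of $\partial$ is the graph of multiplication by $\sqrt{dq/dp}$. The Jordan blocks of this operator give $N_y$. Thus we need no basis of $\HH^0(X,\Omega_{X/k})$, no recursion for Laurent coefficients, and no classification of $kG$-modules. No result of \cite{BC} or \cite{G1,G2} is used.

Several ingredients are borrowed. Kernels of group ring elements on $\pi_*\Omega_{X/k}$ are computed in \cite{BCK,BC} from functions with incongruent valuations, as they are here. Functions of the form $v+\beta u+\alpha$ with a pole of odd order come from Wu and Scheidler \cite{WS} and are central to \cite{BC}. Choosing $\beta$ by extracting a root is familiar from local Galois module theory \cite{Elder}; see also \cite[\S3]{G3} for constant $\beta$. Describing Klein four modules by pairs of linear maps is classical \cite{Basev}.

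We prove Theorem \ref{thm:main} in \S\ref{s:covers}. In \S\ref{s:special}, we recover the formulas of \cite{BC} and prove Theorem \ref{thm:list} with one family of examples. The appendix, \S\ref{s:appendix}, defines the modules and contains the linear algebra that we use.

\section{Klein four covers of an arbitrary curve}
\label{s:covers}

\begin{assume}
\label{ass:general}
The field $k$ is algebraically closed of characteristic two, and $\pi:X\to Y$ is a totally ramified cover with group $G=\langle\sigma,\tau\rangle\cong\mathbb{Z}/2\times\mathbb{Z}/2$. Put $K=k(Y)$, $L=k(X)$ and
$$S=\sigma-1,\qquad T=\tau-1,\qquad \partial=(S,T).$$
By Artin--Schreier theory, $L=K(u,v)$ with
$$u^2+u=p\in K,\qquad v^2+v=q\in K,\qquad \partial u=(0,1),\qquad \partial v=(1,0).$$
\end{assume}

We have $S^2=T^2=0$. The product $ST$ acts on $L$ as the trace to $K$, and its kernel is $K\oplus Ku\oplus Kv$.

\begin{remark}
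\label{rem:reduced}
Let $y\in Y$ be a closed point with uniformizer $s\in K$. Adding $h\in K$ to $u$ changes $p$ by $h^2+h$, and likewise for $v$ and $q$. In this way we can remove all negative even powers of $s$ from the expansions of $p$ and $q$. Then each of $p$, $q$, $p+q$ either is regular at $y$ or has a pole of odd order $j$. \emph{When working at $y$, we always take $u$ and $v$ with this last property.} The corresponding quadratic extension of $K$ is unramified at $y$ in the first case, and it is ramified with different exponent $j+1$ in the second \cite[Proposition 3.7.8]{Stichtenoth}.

If $y\notin\Ybr$, it follows that $u$ and $v$ are regular above $y$. If $y\in\Ybr$, all three functions have poles. Their sum is zero, so the pole orders are $m_y,M_y,M_y$ in some arrangement, with $m_y\le M_y$ odd. Let $x$ be the point above $y$. By the conductor--discriminant formula \cite[Chapter VI, \S3]{Serre}, the discriminant of $L/K$ is the product of those of its three quadratic subextensions. Hence the different exponent at $x$ is $d_y=m_y+2M_y+3$, and every rational differential $\eta$ on $Y$ satisfies
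\begin{equation}
\label{eq:different}
\ord_x\eta=4\ord_y\eta+m_y+2M_y+3.
\end{equation}
The ramification groups at $x$ have upper jumps $m_y$ and $M_y$, hence lower jumps $m_y$ and $2M_y-m_y$.
\end{remark}

\begin{nota}
\label{not:invariants}
Let $y\in\Ybr$. The field $K$ has degree two over its subfield of squares, and $p$ is not a square because $\ord_y p$ is odd. So there are unique $\alpha,\beta\in K$ with
\begin{equation}
\label{eq:beta}
q=\alpha^2+\beta^2p,\qquad\text{or equivalently}\qquad p+q=\alpha^2+(\beta+1)^2p.
\end{equation}
Note that $\beta^2=dq/dp$. Define $\lambda_y:=\beta(y)\in k\cup\{\infty\}$. Put $z:=\beta-\lambda_y$ if $\lambda_y\ne\infty$, and $z:=1/\beta$ otherwise. Define
$$a_y:=\left\lceil\frac{m_y}{4}\right\rceil,\qquad b_y:=\left\lceil\frac{2M_y}{4}\right\rceil=\frac{M_y+1}{2},\qquad c_y:=\left\lceil\frac{m_y+2M_y}{4}\right\rceil,\qquad e_y:=\min\{n_y,\ord_y z\}.$$
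Since $\lceil m/4\rceil+\lfloor (m+1)/4\rfloor=(m+1)/2$ for odd $m$, we have
\begin{equation}
\label{eq:numbers}
b_y-a_y=n_y,\qquad c_y-b_y=\left\lfloor\frac{m_y+1}{4}\right\rfloor,\qquad a_y+b_y+c_y=\frac{d_y}{2}.
\end{equation}
\end{nota}

In each equation of (\ref{eq:beta}), the left side and the last term have odd order at $y$, whereas $\alpha^2$ is zero or has even order. Therefore
\begin{equation}
\label{eq:parity}
\ord_y q=\ord_y(\beta^2p),\qquad \ord_y(p+q)=\ord_y((\beta+1)^2p),\qquad \ord_y(\alpha^2)>-m_y.
\end{equation}

\begin{lemma}
\label{lem:w}
Suppose $y\in\Ybr$ and $\lambda_y\neq\infty$, and put $w:=v+\beta u+\alpha$. Then
$$\partial w=(1,\beta),\qquad \ord_x u=-2M_y,\qquad \ord_x w=-m_y.$$
\end{lemma}

\begin{proof}
The first equality is clear. Since $\beta$ is regular at $y$, (\ref{eq:parity}) shows that the pole order of $p$ is the greatest of the three. Thus $\ord_y p=-M_y$ and $\ord_x u=-2M_y$. The pole orders of $q$ and $p+q$ are then $m_y$ and $M_y$ in some arrangement, so $\ord_y(\beta^2+\beta)=(M_y-m_y)/2$ by (\ref{eq:parity}). By (\ref{eq:beta}),
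$$w^2+w=q+\beta^2(u+p)+\beta u+\alpha^2+\alpha=(\beta^2+\beta)u+\alpha.$$
At $x$, the term $(\beta^2+\beta)u$ has order $2(M_y-m_y)-2M_y=-2m_y$, and $\alpha$ has greater order by (\ref{eq:parity}). Hence $\ord_x w=-m_y$.
\end{proof}

Let $\mathcal{F}$ be the kernel of $ST$ on the $\mathcal{O}_Y$-module $\pi_*\Omega_{X/k}$. Then $\partial$ maps $\mathcal{F}$ to $(\mathcal{F}^G)^{\oplus2}$ with kernel $\mathcal{F}^G$. Let $\mathcal{R}$ be the image sheaf, and define
$$A:=\sum_{y\in\Ybr}a_y\,y,\qquad C:=\sum_{y\in\Ybr}c_y\,y.$$
Write $\Omega_y(j)$ for the space of rational differentials $\eta$ on $Y$ with $\ord_y\eta\ge-j$. For a vector space $W$ and a subspace $R\subseteq W^{\oplus2}$, we write $[W,R]$ for the $kG$-module $W\oplus R$ on which $S$ and $T$ kill $W$ and map $R$ to $W$ by the first and second projection (see \S\ref{s:appendix}).

\begin{proposition}
\label{prop:local}
We have $\mathcal{F}^G=\Omega_{Y/k}(C)$ and $\Omega_{Y/k}(A)^{\oplus2}\subseteq\mathcal{R}$. For $y\in\Ybr$, the spaces $W_y:=\Omega_y(c_y)/\Omega_y(a_y)$ and $R_y:=\mathcal{R}_y/\Omega_y(a_y)^{\oplus2}$ satisfy
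$$[W_y,R_y]\;\cong\; k^{\oplus(c_y-b_y)}\oplus N_y,\qquad\text{and}\qquad \dim_k N_y=2n_y.$$
\end{proposition}

\begin{proof}
We work on stalks. If $y\notin\Ybr$, then $\pi$ is \'etale over $y$, so $\mathcal{F}^G_y=\Omega_y(0)$. Moreover, for $\eta,\eta'\in\Omega_y(0)$, the differential $v\eta+u\eta'$ lies in $\mathcal{F}_y$ and has image $(\eta,\eta')$.

Now let $y\in\Ybr$. Interchanging $\sigma$ and $\tau$ interchanges $p$ and $q$, replaces $\beta$ by $1/\beta$, and interchanges $N_{2\ell,\infty}$ and $N_{2\ell,0}$. So we may assume $\lambda_y\ne\infty$. A rational differential on $X$ killed by $ST$ has a unique expression $\omega=\eta_0+u\eta_1+w\eta_2$ with rational differentials $\eta_i$ on $Y$. By (\ref{eq:different}) and Lemma \ref{lem:w}, the orders of the three terms at $x$ are
$$4\ord_y\eta_0+m_y+2M_y+3,\qquad 4\ord_y\eta_1+m_y+3,\qquad 4\ord_y\eta_2+2M_y+3.$$
Those that are finite are distinct modulo $4$, so $\omega$ is regular at $x$ if and only if each term is. That is,
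$$\mathcal{F}_y=\Omega_y(c_y)\oplus u\,\Omega_y(a_y)\oplus w\,\Omega_y(b_y).$$
Since $\partial\omega=(\eta_2,\eta_1+\beta\eta_2)$, we obtain $\mathcal{F}_y^G=\Omega_y(c_y)$ and
$$\mathcal{R}_y=\{(\eta,\eta')\;:\;\eta\in\Omega_y(b_y),\ \ \eta'-\beta\eta\in\Omega_y(a_y)\}.$$
As $\beta$ is regular at $y$ and $a_y\le b_y$, this contains $\Omega_y(a_y)^{\oplus2}$. The quotient $R_y$ is the graph of multiplication by $\beta=\lambda_y+z$ on the subspace
$$\Omega_y(b_y)/\Omega_y(a_y)\cong\mathcal{O}_{Y,y}/(s^{n_y})$$
of $W_y$. A complement of this subspace contributes $k^{\oplus(c_y-b_y)}$ to $[W_y,R_y]$, and each Jordan block of size $\ell$ contributes $N_{2\ell,\lambda_y}$.

To find the blocks, consider the functions $s^iz^j$ with $0\le i<e_y$ and $j\ge0$. Those with $i+je_y\ge n_y$ vanish modulo $s^{n_y}$. The others have the orders $0,1,\ldots,n_y-1$, each once, so they form a basis of $\mathcal{O}_{Y,y}/(s^{n_y})$. Hence there is one block for each $i$, of size $\lceil(n_y-i)/e_y\rceil$.
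\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Put
$$U:=\HH^0(X,\Omega_{X/k}),\qquad V:=\HH^0(Y,\Omega_{Y/k}(A)),\qquad W:=\HH^0(Y,\Omega_{Y/k}(C)),\qquad R:=\HH^0(Y,\mathcal{R}),$$
and let $U_0=\HH^0(Y,\mathcal{F})$ be the kernel of $ST$ on $U$. The divisors $A$ and $C$ have positive degree. By Serre duality and Riemann--Roch,
$$\HH^1(Y,\Omega_{Y/k}(C))=0,\qquad \HH^1(Y,\Omega_{Y/k}(A))=0,\qquad \dim_kV=g(Y)-1+\deg A.$$
By Proposition \ref{prop:local} and the first vanishing, $\partial:U_0\to R$ is surjective with kernel $W$. So $U_0\cong[W,R]$ by Lemma \ref{lem:linear}(a). By the second vanishing, $W/V$ and $R/V^{\oplus2}$ are the spaces of global sections of $\Omega_{Y/k}(C)/\Omega_{Y/k}(A)$ and $\mathcal{R}/\Omega_{Y/k}(A)^{\oplus2}$, which are supported on $\Ybr$. In other words, taking principal parts identifies $W/V$ with $\bigoplus_yW_y$, and it carries $R/V^{\oplus2}$ onto $\bigoplus_yR_y$. Lemma \ref{lem:linear}(b) and Proposition \ref{prop:local} now give
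\begin{equation}
\label{eq:U0}
U_0\;\cong\; M_{3,1}^{\oplus(g(Y)-1+\deg A)}\;\oplus\;\bigoplus_{y\in\Ybr}\left(k^{\oplus(c_y-b_y)}\oplus N_y\right).
\end{equation}

It remains to pass from $U_0$ to $U$. By (\ref{eq:U0}), (\ref{eq:numbers}) and the Riemann--Hurwitz formula,
$$\dim_kU_0=3g(Y)-3+\sum_{y\in\Ybr}\frac{d_y}{2},\qquad \dim_kU=g(X)=4g(Y)-3+\sum_{y\in\Ybr}\frac{d_y}{2}.$$
The difference is $g(Y)$. By Lemma \ref{lem:linear}(c), there is a module $U'$ with $U\cong kG^{\oplus g(Y)}\oplus U'$ and $U_0\cong M_{3,1}^{\oplus g(Y)}\oplus U'$. By the Krull--Schmidt theorem we may cancel $M_{3,1}^{\oplus g(Y)}$ in (\ref{eq:U0}), which gives $U'\cong M_{3,1}^{\oplus\mu}\oplus k^{\oplus\nu}\oplus\bigoplus_yN_y$.
\end{proof}

\section{Special cases and examples}
\label{s:special}

We keep Assumption \ref{ass:general}. The next lemma matches our invariants with those of \cite{BC}. It also shows that $\lambda_y$ and $e_y$ do not depend on the choice of $u$ and $v$.

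\begin{lemma}
\label{lem:compare}
Let $y\in\Ybr$.
\begin{itemize}
\item[(i)] If $m_y<M_y$, then $e_y=(M_y-m_y)/2$, and $\lambda_y$ is $\infty$, $0$ or $1$ according as $p$, $q$ or $p+q$ has pole order $m_y$.
\item[(ii)] If $m_y=M_y$, then $\lambda_y\notin\{0,1,\infty\}$. For any $w'\in L$ with $Sw'=1$ and $\ord_xw'=-m_y$, the function $\beta':=Tw'$ lies in $K$, and
$$\lambda_y=\beta'(y),\qquad e_y=\min\{n_y,\ord_y(\beta'-\lambda_y)\}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) and the first claim of (ii) follow from (\ref{eq:parity}) and the inequality $n_y\ge(M_y-m_y)/2$. In (ii) we have $STw'=0$, so $w'=v+\beta'u+\alpha'$ with $\alpha',\beta'\in K$. The difference $w'-w=(\beta'-\beta)u+(\alpha'-\alpha)$ has order at least $-m_y$ at $x$. So do both of its terms, since their orders, when finite, differ modulo $4$. Hence $\ord_y(\beta'-\beta)\ge\lceil m_y/4\rceil\ge\max\{1,n_y\}$, which proves the claim.
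\end{proof}

\begin{remark}
\label{rem:BC}
In \cite[Notation 2.10]{BC}, $\lambda_y$ is defined by the descriptions in Lemma \ref{lem:compare}, and an integer $\delta_y$ is defined as follows. If $m_y<M_y$, then $\delta_y=-1$. If $m_y=M_y$, then $\delta_y=\ord_y(\beta'-\lambda_y)$ when this is at most $\lfloor m_y/4\rfloor$, and $\delta_y=0$ otherwise. For $m_y=M_y$ we have $\lfloor m_y/4\rfloor\le n_y\le\lfloor m_y/4\rfloor+1$. So the lemma gives
$$e_y=\begin{cases} n_y&\text{if }\delta_y=0,\\ \delta_y&\text{if }\delta_y\ge1,\\ (M_y-m_y)/2&\text{if }\delta_y=-1.\end{cases}$$
To compare multiplicities, note that for odd $m$,
$$\left\lceil\frac m4\right\rceil=\left\lfloor\frac{m+3}4\right\rfloor,\qquad
\left\lfloor\frac{m+1}4\right\rfloor=\left\lfloor\frac{2m+3}4\right\rfloor-\left\lfloor\frac{m+3}4\right\rfloor=\left\lfloor\frac{3m+3}4\right\rfloor-\left\lfloor\frac{2m+3}4\right\rfloor.$$
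\begin{itemize}
\item[(a)] If $n_y=0$, then $N_y=0$. Otherwise write $n_y=(\ell_y-1)e_y+r_y$ with $1\le r_y\le e_y$. Then
$$N_y=N_{2\ell_y,\lambda_y}^{\oplus r_y}\oplus N_{2(\ell_y-1),\lambda_y}^{\oplus(e_y-r_y)}.$$
For $Y=\mathbb{P}^1_k$, this turns Theorem \ref{thm:main} into \cite[Theorem 3.7]{BC}.

\item[(b)] We have $e_y=n_y$ exactly when $\delta_y=0$, or $\delta_y=\lfloor(m_y+1)/4\rfloor\ge1$, or $\delta_y=-1$ and $m_y=1$. (The second case forces $m_y\equiv1\bmod 4$, because $\delta_y\le\lfloor m_y/4\rfloor$.) These are the three cases allowed in \cite[Theorem 2.17]{BC}. In each of them $N_y=N_{2,\lambda_y}^{\oplus n_y}$, and Theorem \ref{thm:main} becomes the formula stated there.

\item[(c)] The hypothesis of \cite[Theorem 1.1]{BC} amounts to the following at each $y\in\Ybr$: either $1=m_y<M_y$, or $m_y=M_y$ and some $w'\in L$ with $\ord_xw'=-m_y$ has $(g-1)w'\in k^\times$ for all $g\ne1$. In the second case, scaling $w'$ so that $Sw'=1$ gives a constant $\beta'$, and so $\delta_y=0$. Thus both cases fall under (b).
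\end{itemize}
\end{remark}

\begin{example}
\label{ex:all}
Let $Y$ be arbitrary, and let $t\in k(Y)$ have exactly $r\ge1$ poles, all simple. By Riemann--Roch, such a function exists for all large $r$. For $\ell\ge1$ and $\lambda\in k$, put
$$p=t^{4\ell-1},\qquad q=\lambda^2t^{4\ell-1}+t^{4\ell-3}.$$
Each of $p$, $q$, $p+q$ has a pole of odd order at every pole of $t$ and is regular elsewhere. So we obtain a totally ramified Klein four cover whose branch points are the poles of $t$. At each of them $M_y=4\ell-1$, while $m_y=4\ell-1$ if $\lambda\notin\{0,1\}$ and $m_y=4\ell-3$ otherwise. In both cases $a_y=n_y=\ell$. Moreover $\alpha=0$ and $\beta=\lambda+t^{-1}$, so $\lambda_y=\lambda$ and $e_y=1$. By Theorem \ref{thm:main},
$$\HH^0(X,\Omega_{X/k})\;\cong\;kG^{\oplus g(Y)}\oplus M_{3,1}^{\oplus(r\ell-1)}\oplus k^{\oplus\nu}\oplus N_{2\ell,\lambda}^{\oplus r},$$
where $\nu=r\ell$ if $\lambda\notin\{0,1\}$ and $\nu=r(\ell-1)$ otherwise. Taking $\lambda=0$ and interchanging $p$ and $q$ produces $N_{2\ell,\infty}$.

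For $\ell=1$, these covers satisfy the hypothesis in Remark \ref{rem:BC}(c). Indeed, if $\lambda\in\{0,1,\infty\}$, then $1=m_y<M_y$. Otherwise we can take $w'=v+\lambda u=w+u/t$, which has order $-3$ at $x$ because $\ord_x(u/t)=-2$. Hence the indecomposable modules that occur in the situation of \cite[Theorem 1.1]{BC} are exactly $k$, $kG$, $M_{3,1}$ and the infinitely many $N_{2,\lambda}$ with $\lambda\in k\cup\{\infty\}$.
\end{example}

Theorem \ref{thm:main} and Example \ref{ex:all} together prove Theorem \ref{thm:list}.

\begin{remark}
\label{rem:groups}
Take $Y=\mathbb{P}^1_k$, $r=\ell=1$ and $\lambda\in k-\{0,1\}$ in Example \ref{ex:all}. All these covers have one branch point, with a single ramification jump at $3$, but the modules $k\oplus N_{2,\lambda}$ are pairwise non-isomorphic. So $\lambda_y$ cannot be left out of the local data, here or in \cite{BC}.
\end{remark}

\section{Appendix: Klein four modules and linear relations}
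\label{s:appendix}

Let $k$, $G$, $S$, $T$ and $\partial$ be as in Assumption \ref{ass:general}. All vector spaces and modules in this section have finite dimension over $k$.

\begin{nota}
\label{not:modules}
For a vector space $W$ and a subspace $R\subseteq W^{\oplus2}$, the $kG$-module $[W,R]$ is the space $W\oplus R$ with
$$SW=TW=0,\qquad S(\xi,\xi')=\xi\in W,\qquad T(\xi,\xi')=\xi'\in W\qquad\text{for }(\xi,\xi')\in R.$$
This construction respects isomorphisms and direct sums of pairs $(W,R)$. The trivial module is $k=[k,0]$. Let $J_\ell(\lambda)$ be the Jordan block of size $\ell\ge1$ with eigenvalue $\lambda\in k$, and define
\begin{align*}
M_{3,1}&:=[k,\,k^{\oplus2}],\\
N_{2\ell,\lambda}&:=[k^\ell,\,\{(\xi,J_\ell(\lambda)\xi):\xi\in k^\ell\}],\\
N_{2\ell,\infty}&:=[k^\ell,\,\{(J_\ell(0)\xi,\xi):\xi\in k^\ell\}].
\end{align*}
These are the modules with the same names in \cite[\S4]{BC}.
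\end{nota}

\begin{remark}
The modules $k$, $kG$, $M_{3,1}$ and $N_{2\ell,\lambda}$ are indecomposable and pairwise non-isomorphic \cite{Basev}. Indeed, the first three have a one-dimensional socle, and only $kG$ is not killed by $ST$. For $N=N_{2\ell,\lambda}$, the map $S:N/N^G\to N^G$ is bijective if and only if $\lambda\ne\infty$. In that case $TS^{-1}$ acts on $N^G$ as the single Jordan block $J_\ell(\lambda)$. The case $\lambda=\infty$ is symmetric to $\lambda=0$.
\end{remark}

\begin{lemma}
\label{lem:linear}
Let $U$ be a $kG$-module, and let $R\subseteq W^{\oplus2}$ be as above.
\begin{itemize}
\item[(a)] If $STU=0$, then $U\cong[U^G,\partial U]$.
\item[(b)] If $V\subseteq W$ is a subspace with $V^{\oplus2}\subseteq R$, then $[W,R]\cong M_{3,1}^{\oplus\dim V}\oplus[W/V,R/V^{\oplus2}]$.
\item[(c)] Let $U_0$ be the kernel of $ST$ on $U$, and let $f=\dim_kU/U_0$. Then there is a module $U'$ with $U\cong kG^{\oplus f}\oplus U'$ and $U_0\cong M_{3,1}^{\oplus f}\oplus U'$.
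\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $S^2$, $T^2$ and $ST$ kill $U$, we have $\partial U\subseteq(U^G)^{\oplus2}$. Identify a vector space complement of $U^G=\ker\partial$ with $\partial U$ by means of $\partial$.

(b) Write $W=V\oplus W'$. Then $R=V^{\oplus2}\oplus R'$ with $R'=R\cap(W')^{\oplus2}$, and the pair $(W',R')$ projects isomorphically onto $(W/V,R/V^{\oplus2})$.

(c) Lifting a basis of $U/U_0$ to $U$ defines a homomorphism $kG^{\oplus f}\to U$. It is injective on the socle $(k\cdot ST)^{\oplus f}$, hence injective, and it splits because $kG$ is self-injective. A complement $U'$ is killed by $ST$, since $ST$ has rank $f$ on both $U$ and $kG^{\oplus f}$. Finally, the kernel of $ST$ on $kG$ has basis $ST,T,S$ and is isomorphic to $M_{3,1}$.
\end{proof}

\end{document}
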